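\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\PN}{(\mathbb{C}P^1)^n}
\newcommand{\Ts}{\Theta^n_s}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\del}{\partial}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Ham}{\mathrm{Ham}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

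\title[Non-displaceable tori in $(\CP^1)^n$ without Floer homology]{Continuum
families of non-displaceable tori in $(\CP^1)^n$ without Floer homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a direct proof of Vianna's theorem that the Lagrangian tori
$\Theta^n_s \subset (\CP^1)^n$, for $n$ even and $s \in [1/2,1)$, meet each of
their transverse Hamiltonian images in at least $2^n$ points. Counting perturbed
disks modulo $2$, we factor a unitriangular matrix of size $2^n$ through the
vector space spanned by the intersection points. No Floer homology, $A_\infty$
structure, virtual technique or orientation is needed. The proof works for every
$n \ge 2$, which answers Vianna's question about odd $n$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Vi16}, Vianna studies a family of Lagrangian tori $\Ts \subset \PN$,
$s \in (0,1)$, and proves that they are non-displaceable when $n$ is even and
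$s \ge 1/2$. The torus $\Theta^n_{1/2}$ is the monotone twist torus of
Chekanov-Schlenk \cite{ChSch10}, and for $n = 2$ one recovers the continuum found
by Fukaya-Oh-Ohta-Ono \cite{FO312}.

The proofs in \cite{FO312, Vi16} locate a critical point of a bulk deformed
potential. To pass from there to intersection points they use the general theory
of \cite{FO3Book}: the filtered $A_\infty$ algebra of a Lagrangian, its canonical
model, weak bounding cochains, and the Hamiltonian invariance of bulk deformed
Floer cohomology. Here we replace that theory by one cobordism argument, and the
search for critical points by one linear equation.

\subsection{Results}

\begin{thm} \label{thm: main}
For every $n \ge 2$ and $s \in [1/2,1)$, the torus $\Ts \subset \PN$ of
Definition \ref{dfn: Ts} is non-displaceable. Moreover, if $\Psi \in \Ham(\PN)$
and $\Psi(\Ts)$ is transverse to $\Ts$, then
\[ |\Ts \cap \Psi(\Ts)| \ge 2^n. \]
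\end{thm}

For even $n$ this is \cite[Theorem~1.1]{Vi16}. For odd $n$ it answers
\cite[Question~1.2]{Vi16}.

\begin{rmk}
Transversality is left implicit in \cite[Theorem~1.1]{Vi16}, but the numerical
bound needs it. The function $\sin x \sin y \sin(x+y)$ has three critical points
on $(\R/\pi\Z)^2$, so any Lagrangian torus of dimension $2m$ has a Hamiltonian
push-off meeting it in $3^m < 2^{2m}$ points.
\end{rmk}

We also obtain \cite[Corollary~1.3]{Vi16}, again with no parity condition. We do
not treat the results of \cite{Vi16} on quasimorphisms and on blowups.

\begin{cor} \label{cor: products}
The conclusions of Theorem \ref{thm: main} hold for any product
\[ \Theta^{k_1}_{s_1} \times \cdots \times \Theta^{k_l}_{s_l} \times
(S^1_{\mathrm{eq}})^{n - \sum_i k_i} \subset \PN,
\qquad k_i \ge 2, \quad s_i \in [1/2,1). \]
\end{cor}

The proof goes as follows. We count disks that solve a Cauchy-Riemann equation
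with a Hamiltonian term, and require some fixed boundary points to lie on
coordinate \emph{hypersurfaces} of the torus. With no Hamiltonian term, the count
is the intersection pairing of the torus, which has rank $2^n$. When the
Hamiltonian term occupies a long neck, the count factors through the intersection
points. In between, a bubble uses up at least two dimensions and releases at most
one constraint. So the only bubbles that occur are single Maslov index $2$ disks
at a marked point, and these cancel if a weighted sum of their boundaries
vanishes. For $\Ts$, the vanishing follows from the equation
\[ c_1 + \cdots + c_n = T^{s - 1/2}, \]
to be solved by elements $c_k$ of valuation $0$ in the Novikov field
\[ \Lambda = \Big\{ \sum_{i \ge 0} a_i T^{\lambda_i} \ \Big| \ a_i \in
\overline{\F}_2, \ \lambda_i \in \R, \ \lambda_i \nearrow \infty \Big\}. \]
Here $\overline{\F}_2$ is the algebraic closure of $\Z/2$, and the valuation
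$\val$ is the least exponent with non-zero coefficient. The only analytic results
we quote are the classical transversality, compactness and gluing theorems, which
are stated in Section \ref{subsec: moduli}.

Several ingredients come from earlier work. Stretching a Hamiltonian perturbation
goes back to Gromov and Floer, and our factorisation is a numerical form of the
arguments of Chekanov \cite{Ch98} and Albers \cite{Al08}. Moduli spaces with fixed
marked points, very close to ours, were used for cup-length estimates by Schwarz
\cite{Sc98} and, below the bubbling threshold, by Liu \cite{Liu05}. That Maslov
index $2$ disks govern the Floer cohomology of a torus is known from
\cite{Cho08, BC09, Bu10, FO312}, and cancellation of their boundaries is also the
hypothesis in \cite{ToVi15}. Our weights play the role of the $B$-fields of
\cite{Cho08} and the bulk classes of \cite{FO312, Vi16}. The list of Maslov index
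$2$ disks on $\Ts$ is due to Auroux \cite{Au07, Au09} and Chekanov-Schlenk
\cite{ChSch10}; we include a full proof. Finally, Chekanov-Schlenk state the
non-displaceability of the monotone tori for all $n$, and compute modulo $2$ for
$n=2$. They remark, without details, that pearl homology with Novikov coefficients
applies to the nearby tori for $n = 2$, and that the picture near other twist tori
is similar \cite[Section~3]{ChSch10}.

The paper has four more sections.

In Section \ref{sec: bound} we prove the intersection bound for any torus whose
Maslov index $2$ disks satisfy the cancellation condition.

In Section \ref{sec: regularity} we give a short test for regularity of a disk.

In Section \ref{sec: tori} we define $\Ts$ and find its Maslov index $2$ disks.

In Section \ref{sec: proof} we write down the weights and conclude.

\section{Perturbed disks and the intersection bound} \label{sec: bound}

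Let $X = \PN$, with the product $\omega$ of Fubini-Study forms of area $1$, and
let $L \subset X$ be a Lagrangian torus with Maslov class $\mu$. The word
\emph{holomorphic} refers to the standard complex structure, and a solution is
\emph{regular} if its linearised operator is onto. For
$\beta \in H_2(X,L) = H_2(X,L;\Z)$, let $\sM_1(\beta)$ be the space of holomorphic
disks in class $\beta$ with one boundary marked point, up to reparametrisation.

\begin{ass} \label{ass: ass} \leavevmode
\begin{enumerate}[label=(A\arabic*)]
\item \label{A1} Non-constant holomorphic disks with boundary on $L$ have
$\mu \ge 2$.
\item \label{A2} Those with $\mu = 2$ are regular and represent a finite set $\cB$
of classes.
\item \label{A3} For each $\beta \in \cB$, the evaluation
$\ev \colon \sM_1(\beta) \to L$ is a diffeomorphism.
\end{enumerate}
\end{ass}

\begin{dfn}
A \emph{weight} is a homomorphism $\chi \colon H_2(X,L) \to \Lambda^*$ such that
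$\val \chi(A) = \omega(A)$ for all $A$.
\end{dfn}

\begin{thm} \label{thm: bound}
Suppose that $L$ satisfies Assumption \ref{ass: ass} and has a weight $\chi$ with
\begin{equation} \label{eq: cancel}
\sum_{\beta \in \cB} \chi(\beta) \, \del\beta = 0 \quad \text{in } H_1(L;\Lambda).
\end{equation}
Then $|L \cap \Psi(L)| \ge 2^n$ whenever $\Psi \in \Ham(X)$ and $\Psi(L)$ is
transverse to $L$. In particular $L$ is non-displaceable, since an empty
intersection is transverse.
\end{thm}

\subsection{The moduli spaces} \label{subsec: moduli}

Let $H_t$ generate $\Psi$. The points of $L \cap \Psi(L)$ correspond to the
\emph{chords} $x$, the time one trajectories of $H$ from $L$ to $L$, and these are
non-degenerate. On $S = \R \times [0,1]$, a \emph{datum}
$D = (K_{\tau,t}, J_{\tau,t})$ is a family of functions and of compatible almost
complex structures on $X$, with $J_{\tau,t}$ standard for $t = 0,1$. We consider
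solutions of
\begin{equation} \label{eq: Floer}
u \colon (S, \del S) \to (X,L), \qquad
\del_\tau u + J_{\tau,t}\big(\del_t u - X_{K_{\tau,t}}(u)\big) = 0,
\end{equation}
of finite energy $E(u) = \int_S |\del_\tau u|^2$. A datum is \emph{trivial} where
$K = 0$ and $J$ is standard. Fix a datum $D_H = (H_t, J_t)$ independent of $\tau$.
A solution converges to a chord at an end where the datum is $D_H$, and has a
removable singularity at an end where it is trivial. We use three kinds of
solutions; throughout, $1 \le i \le n$.

\begin{itemize}[leftmargin=*]
\item \emph{Strips} are the solutions for $D_H$.
\item \emph{Left caps} are the solutions for a datum $D^-$ that is trivial for
$\tau \le 0$ and equals $D_H$ for $\tau \ge 1$. \emph{Right caps} are those for a
datum $D^+$ that equals $D_H$ for $\tau \le -1$ and is trivial for $\tau \ge 0$.
They have marked points $p_i^- = (-i,0)$ and $p_i^+ = (i,0)$, respectively.
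\item \emph{Perturbed disks} are the pairs $(r,u)$, with $r \ge 0$ and $u$ a
solution for $D^r$. Here $D^r$ is a smooth family of data such that $D^0$ is
trivial, $D^r$ is trivial for $|\tau| \ge \max(r,1)$, and, when $r \ge 1$,
\[ D^r_{\tau,t} = D^-_{\tau + r,t} \ \text{ for } \tau \le 0, \qquad
   D^r_{\tau,t} = D^+_{\tau - r,t} \ \text{ for } \tau \ge 0. \]
They have $2n$ marked points $p_i^\pm = (\pm(r+i),0)$.
\end{itemize}

A perturbed disk has a class $[u] \in H_2(X,L)$. For each chord $x$ fix a
$2$-chain $o_x$ whose boundary is $x$ modulo $L$. Put $[u] = [u - o_x]$ for a left
cap and $[u] = [o_x + u]$ for a right cap asymptotic to $x$, so that classes add
when two caps are joined. By Stokes' theorem, $E(u)$ differs from $\omega([u])$ by
$\pm \int_S (\del_\tau K)(u)$ and, for a cap, by a constant depending on its
chord. Hence there is a constant $C$, independent of $r$ and $u$, with
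\begin{equation} \label{eq: energy}
E(u) \le \omega([u]) + C.
\end{equation}

Identify $L$ with $(\R/\Z)^n$ and take the hypersurfaces
$Z_i^- = \{\theta_i = 0\}$ and $Z_i^+ = \{\theta_i = 1/2\}$. To \emph{constrain}
the marked point $p_i^\pm$ is to require $u(p_i^\pm) \in Z_i^\pm$. The
\emph{index} $\ind$ of a constrained solution is its expected dimension: the
Fredholm index, minus the number of constraints, plus $1$ for the parameter $r$
in the case of a perturbed disk. For $I, I' \subset \{1, \dots, n\}$ we define:
\begin{itemize}[leftmargin=*]
\item $\sM^\pm(I,x)$, the set of right ($+$) or left ($-$) caps of index $0$ that
are asymptotic to $x$ and constrained at $p_i^\pm$ for $i \in I$;
\item $\sM(I,I';A)$, the space of perturbed disks in class $A$ constrained at
$p_i^-$ for $i \in I$ and at $p_i^+$ for $i \in I'$. Their index is
$n + \mu(A) + 1 - |I| - |I'|$.
\end{itemize}

We use the following classical facts. They do not involve monotonicity of $L$.

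\begin{enumerate}[label=(F\arabic*), leftmargin=*]
\item \label{F1} \emph{Transversality} \cite{FHS95, Oh93},
\cite[Section~9k]{Se08}. For generic $J_t$, $0 < t < 1$, all strips are regular;
so those that depend on $\tau$ have index at least $1$. For generic $D^\pm$ and
$D^r$, the spaces of unconstrained caps and of unconstrained perturbed disks with
$r > 0$ are cut out transversely, and their evaluations at the marked points are
transverse to any prescribed countable family of smooth maps.

(It suffices to vary $K^\pm$ on the squares where $D^\pm$ is not prescribed, and
to add the same variations to $K^r$, translated and multiplied by a cut-off in $r$
that vanishes only at $r=0$. As $K$ depends on the point of the domain, no
injectivity of $u$ is required.)

\item \label{F2} \emph{Compactness} \cite{Fl88, Oh93, Fr08, Oh15}. A sequence of
caps or of perturbed disks of bounded energy has a subsequence converging to some
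\emph{principal components}, with stable trees of sphere and disk bubbles attached
at finitely many points. Away from these points the convergence is locally smooth,
after translation. For caps, the principal components are a cap and a possibly
empty chain of strips. For perturbed disks, they are a perturbed disk if $r$
converges, and two caps joined by such a chain if $r \to \infty$. Classes and
Fredholm indices add up, each bubble contributing its Maslov index. A marked point
at which a tree is attached moves to the tree, and its constraint holds there.

\item \label{F3} \emph{Gluing} \cite{Fl88, Oh15}, \cite[Section~4]{BC07}. Consider
either two caps with the same chord, or a perturbed disk with a holomorphic disk
attached at a marked point, which moves to that disk. Suppose that this
configuration is rigid and is cut out transversely, matching conditions and
constraints included. Then it is the limit of exactly one end of the corresponding
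one-dimensional space $\sM(I,I';A)$. (The datum is trivial near the marked points,
so the second case is the usual gluing at a boundary node.)
\end{enumerate}

Call $y \in L$ \emph{good} if it lies on no $Z_i^\pm$ and, for each
$\beta \in \cB$, the disk of class $\beta$ whose boundary passes through $y$ has
boundary transverse to every $Z_i^\pm$. By \ref{A3}, the good points are the
common regular values of finitely many smooth maps: for $Z = Z_i^\pm$, the
inclusion $Z \to L$ and the maps
\[ \{ (v,\zeta) \mid v \text{ a holomorphic disk of class } \beta, \
\zeta \in \del\D, \ v(\zeta) \in Z \} \to L, \qquad (v,\zeta) \mapsto v(1). \]
We apply \ref{F1} to all products of these maps and the identity of $L$. Then the
constrained spaces of caps, and of perturbed disks with $r > 0$, are manifolds of
the expected dimension, and
\begin{equation} \label{eq: good}
\text{if $r > 0$ and $\ind(r,u) = 0$, then $u$ maps unconstrained marked points to
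good points.}
\end{equation}

\subsection{The possible limits}

Take a convergent sequence as in \ref{F2}, with fixed constraints and index
$\delta$. Let $\mu'$ be the total Maslov index of the bubbles, and $m$ the number
of constrained marked points at which a tree is attached. Drop these $m$
constraints from the principal components, which satisfy all the others. Then
\begin{equation} \label{eq: index}
\delta = \sum_{\text{principal}} \ind \ + \ (\mu' - m) \ + \ \epsilon,
\end{equation}
where $\epsilon = 1$ if $r \to \infty$, and $\epsilon = 0$ otherwise. Unless
$r \to 0$, each index in the sum is non-negative by \ref{F1}.

\begin{lem} \label{lem: bubble}
If there is a bubble, then $\mu' - m \ge 1$. If equality holds, then $m = 1$ and
the only non-constant bubble is a holomorphic disk of Maslov index $2$.
\end{lem}

\begin{proof}
Disk bubbles are holomorphic, because $J$ is standard along $\del S$. So the
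non-constant ones have $\mu \ge 2$ by \ref{A1}. A non-constant sphere has
$\mu = 2c_1 = 4\omega \ge 4$. Each tree has a non-constant component, so
$\mu' \ge 2\max(m,1)$. Both claims follow.
\end{proof}

\begin{lem} \label{lem: matrices}
The following sums converge in $\Lambda$:
\[ P_{I,x} = \sum_{u \in \sM^-(I,x)} \chi([u]), \qquad
   Q_{x,I'} = \sum_{u \in \sM^+(I',x)} \chi([u]). \]
\end{lem}

\begin{proof}
For $\delta = 0$, equation \eqref{eq: index} and Lemma \ref{lem: bubble} exclude
bubbles and strips. By \eqref{eq: energy} and \ref{F2}, the caps with
$\omega([u])$ below a given bound therefore form a compact $0$-manifold, that is,
a finite set.
\end{proof}

\begin{lem} \label{lem: ends}
Suppose that $\mu(A) = |I| + |I'| - n \le 0$. Then $\sM(I,I';A)$ compactifies to a
compact $1$-manifold whose boundary consists of:
\begin{enumerate}[label=(\roman*)]
\item one constant disk at $r = 0$, if $A = 0$ and $I'$ is the complement $I^c$ of
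$I$;
\item the pairs $(u_-,u_+) \in \sM^-(I,x) \times \sM^+(I',x)$, for any chord $x$,
with $[u_-] + [u_+] = A$;
\item the tuples $(p, r, u, \beta, \zeta)$, where $p$ is one of the constrained
marked points, with hypersurface $Z$; $\beta \in \cB$; $(r,u)$ is a perturbed disk
of class $A - \beta$, with $r > 0$, satisfying all the constraints except the one
at $p$; and $\zeta$ is a point where $Z$ meets the boundary of the disk of class
$\beta$ through $u(p)$.
\end{enumerate}
\end{lem}

\begin{proof}
Here $\delta = 1$, and the energy is bounded by \eqref{eq: energy}. We go through
the limits in \ref{F2}.

Suppose $r \to 0$. The principal component is then holomorphic. As $\mu(A) \le 0$,
\ref{A1} shows that it is constant and that there are no bubbles. So $A = 0$ and
$|I| + |I'| = n$. The constant lies in
$\bigcap_{i \in I} Z_i^- \cap \bigcap_{i \in I'} Z_i^+$. This set is empty unless
$I' = I^c$, when it is one transverse intersection point. Constant disks are
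regular, so by the implicit function theorem this is a boundary point, as in (i).

Suppose $r \to \infty$. Then $\epsilon = 1$, so all other terms on the right of
\eqref{eq: index} vanish. There are no bubbles or strips, and the limit is as in
(ii).

Suppose $r$ has a finite positive limit and there is a bubble. By
\eqref{eq: index} and Lemma \ref{lem: bubble}, the principal component $(r,u)$ has
index $0$, and there is one tree, attached at a constrained point $p$, whose only
non-constant component is a Maslov index $2$ disk. By stability, any other
component would be a constant disk carrying $p$. It would force $u(p) \in Z$,
contrary to \eqref{eq: good}. So the limit is as in (iii).

Conversely, the configurations in (ii) are rigid and cut out transversely by
\ref{F1}. So are those in (iii), by \ref{F1}, \ref{A2}, \ref{A3} and
\eqref{eq: good}. By \ref{F3}, each is the limit of exactly one end.
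\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: bound}]
Fix $I, I'$ with $|I| + |I'| \le n$. Give each boundary point in Lemma
\ref{lem: ends} the weight $\chi(A)$, and sum over all boundary points and all $A$
with $\mu(A) = |I| + |I'| - n$. By \eqref{eq: energy} and \ref{F2}, only finitely
many terms have valuation below a given bound. So the sum converges and may be
regrouped freely. It is zero, because a compact $1$-manifold has an even number of
boundary points.

The points of type (iii) with given $(p,r,u)$ contribute
\[ \chi([u]) \sum_{\beta \in \cB} \chi(\beta) \, (\del\beta \cdot Z), \]
which vanishes by \eqref{eq: cancel}. Hence types (i) and (ii) contribute equally:
\[ \sum_x P_{I,x} \, Q_{x,I'} =
\begin{cases} 1 & \text{if } I' = I^c, \\ 0 & \text{otherwise,} \end{cases}
\qquad \text{whenever } |I| + |I'| \le n. \]
Order the $2^n$ subsets as $I_1, I_2, \dots$ with non-decreasing cardinality. The
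matrix with entries $\sum_x P_{I_j,x} \, Q_{x,I_k^c}$ has $1$ for $j = k$ and $0$
for $j < k$, so its rank is $2^n$. It factors through the $\Lambda$-vector space
spanned by the chords. Therefore there are at least $2^n$ chords.
\end{proof}

\section{Regularity Lemma} \label{sec: regularity}

Symmetry is also the source of regularity in \cite{ChSch10} and
\cite[Section~3]{Vi16}. The following version is quickly proved by duality.

\begin{lem} \label{lem: reg}
Let $u \colon (\D,\del\D) \to (X,L)$ be holomorphic. Suppose that $u^*TX$ has
holomorphic sections $\xi_1, \dots, \xi_n$ that form a basis of $TL$ at each point
of $\del\D$. Then $u$ is regular.
\end{lem}

\begin{proof}
The linearised operator is the Dolbeault operator of $u^*TX$, with boundary
condition $TL$. By integration by parts and elliptic regularity, its cokernel is
dual to the space of holomorphic $1$-forms $\eta$ on $\D$ with values in
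$u^*T^*X$, smooth up to the boundary, such that $\langle \eta, \xi \rangle$
restricts to a real form on $\del\D$ whenever $\xi$ is tangent to $L$. For such an
$\eta$, each $\langle \eta, \xi_k \rangle$ is the differential of a holomorphic
function whose imaginary part is constant on $\del\D$. That function is constant,
so $\langle \eta, \xi_k \rangle = 0$. The $\xi_k$ are a complex basis of $u^*TX$
near $\del\D$, hence $\eta = 0$.
\end{proof}

\section{The Lagrangian tori $\Ts$} \label{sec: tori}

\subsection{Definition of $\Ts$}

Let $z_k \in \C \cup \{\infty\}$ be the coordinate on the $k$-th factor of $X$.
Let $\gamma$ be a smooth embedded circle bounding a closed disk $U \subset \C^*$,
and oriented as $\del U$. Let $V$ be the other closed disk that it bounds in
$\CP^1$, so that $0, \infty \in V$. Set
\[ L = \{ z \in (\C^*)^n \mid |z_1| = \cdots = |z_n|, \ z_1 \cdots z_n \in \gamma \},
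\qquad G = \{ g \in (S^1)^n \mid g_1 \cdots g_n = 1 \}. \]
A branch of $w^{1/n}$ on $U$ gives a diffeomorphism $\gamma \times G \to L$,
$(w,g) \mapsto w^{1/n} g$. On $\C^n$ we have $\omega = d\lambda$, and $\lambda|_L$
is the pullback of $\lambda_0|_\gamma$, where
\[ \lambda = \frac{1}{2\pi} \sum_k \frac{|z_k|^2}{1 + |z_k|^2} \, d\arg z_k, \qquad
   \lambda_0 = \frac{1}{2\pi} \frac{|w|^{2/n}}{1 + |w|^{2/n}} \, d\arg w. \]
So $\lambda|_L$ is closed, and $L$ is a Lagrangian torus.

\begin{dfn} \label{dfn: Ts}
We write $\Ts$ for any such torus $L$ with $\int_\gamma \lambda_0 = s$.
\end{dfn}

Thus $s$ is the area of the disk $w \mapsto w^{1/n}(1, \dots, 1)$, $w \in U$, as
in \cite[Section~4.1]{Vi16}. The area form $d\lambda_0$ gives
$\C \setminus \R_{\le 0}$ total area $1$. Nested circles exhausting this domain
therefore give pairwise disjoint tori $\Ts$, one for each $s \in (0,1)$, and these
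are the tori of \cite{Vi16}.

For $A \in H_2(X,L)$, let $a_k$ and $b_k$ be its intersection numbers with
$\{z_k = 0\}$ and $\{z_k = \infty\}$, and let $d$ be the degree of $\del A$ over
$\gamma$. We identify $H_1(L)$ with $\Z \oplus H_1(G)$, and $H_1(G)$ with the
vectors in $\Z^n = \langle e_1, \dots, e_n \rangle$ whose coordinates sum to zero.

\begin{lem} \label{lem: classes}
The sums $\sum_k a_k$ and $\sum_k b_k$ have the same value $b$, and
\[ \del A = \Big( d, \ \sum_k (a_k - b_k) e_k \Big), \qquad
   \omega(A) = b + sd, \qquad \mu(A) = 4b + 2d. \]
\end{lem}

\begin{proof}
The winding number of $z_k$ along $\del A$ is $a_k - b_k$. It equals that of
$g_k$, since $w^{1/n}$ does not wind around $0$. This gives the first two claims.
Stokes' theorem gives $\omega(A) = \sum_k b_k + \int_{\del A} \lambda = b + sd$.

The determinant of the frame $(z_k \del_{z_k})_k$ has simple zeros along the $2n$
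divisors, which contribute $2\sum_k (a_k + b_k) = 4b$ to $\mu(A)$. In this frame,
$TL$ is spanned by the constant space $\operatorname{Lie} G$ and the vector
$(\dot\gamma/\gamma)(1, \dots, 1)$. As $\dot\gamma$ winds once around $0$ and
$\gamma$ does not wind, the loop of tangent spaces along $\del A$ contributes $2d$.
\end{proof}

In particular $L$ is monotone exactly when $s = 1/2$. The twist torus of
\cite{ChSch10} is the $G$-orbit of a diagonal curve lying in a sector of angle
$2\pi/n$. It is thus a torus $\Theta^n_{1/2}$, with $\gamma$ the $n$-th power of
that curve.

\subsection{The Maslov index 2 disks of $\Ts$}

\begin{prp}[cf.\ \cite{Au07, Au09, ChSch10, Vi16}] \label{prp: disks}
The torus $\Ts$ satisfies Assumption \ref{ass: ass}. The set $\cB$ consists of a
class $\beta_0$ and $n^2$ classes $\beta_{ij}$, $1 \le i,j \le n$, with
\[ \begin{array}{c|cccc}
 & (a_k)_k & (b_k)_k & \del & \omega \\ \hline
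\beta_0 & 0 & 0 & (1, \, 0) & s \\
\beta_{ij} & e_i & e_j & (-1, \, e_i - e_j) & 1 - s
\end{array} \]
\end{prp}

\begin{proof}
Let $u = (u_1, \dots, u_n)$ be a holomorphic disk with boundary on $L$. Each $u_k$
is a meromorphic function with $a_k$ zeros and $b_k$ poles. The product
$F = u_1 \cdots u_n$ maps $\del\D$ to $\gamma$. By the argument principle, it takes
all interior values of $U$ the same number $d_U$ of times, and all interior values
of $V$ the same number $d_V$ of times, with $d = d_U - d_V$. Counting the poles of
$F$ gives $d_V \le b$. By Lemma \ref{lem: classes},
\[ \mu(u)/2 = d_U + b + (b - d_V), \]
a sum of three non-negative integers. If it vanishes, then $b = d = 0$, so $u$ has
zero area and is constant. This proves \ref{A1}.

If $\mu(u) = 2$, then $(d_U, d_V, b)$ is $(1,0,0)$ or $(0,1,1)$. So $F$ is a
Riemann map onto $U$ or onto $V$, and is a diffeomorphism up to the boundary. Using
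$w = F$ as the coordinate on the domain, we are looking for meromorphic functions
on $U$ or $V$ with
\begin{equation} \label{eq: section}
u_1(w) \cdots u_n(w) = w, \qquad |u_k(w)| = |w|^{1/n} \ \text{ for } w \in \gamma.
\end{equation}
On $U$ they have no zeros or poles. On $V$ they have one zero and one pole in
total; so, for some $i$ and $j$, $u_i$ vanishes at $0$ and $u_j$ has a pole at
$\infty$.

In each of these $1 + n^2$ cases there is a solution. On $U$, take
$u_k = w^{1/n}$. On $V$, let $\phi_0, \phi_\infty \colon V \to \D$ be Riemann maps
vanishing at $0$ and $\infty$, respectively. The function $w\phi_\infty/\phi_0$ has
no zeros or poles on $V$, so it has an $n$-th root $h$, and we take
\[ u_k = h \, \phi_0^{\delta_{ik}} \, \phi_\infty^{-\delta_{jk}}. \]
If $u$ and $u'$ are two solutions in the same case, then $u_k'/u_k$ has no zeros or
poles and has modulus $1$ on $\gamma$, so it is constant. Hence the solutions form
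one free $G$-orbit. As $G$ is connected they have the same class, and Lemma
\ref{lem: classes} gives the table.

The action of $G$ gives $n - 1$ holomorphic sections of $u^*TX$, and rotation of
the domain $\D$ gives one more. Along the boundary they form a basis of $TL$,
because $F \colon \del\D \to \gamma$ is a diffeomorphism. Lemma \ref{lem: reg} now
gives \ref{A2}. Finally, for each class, $\sM_1 = G \times \gamma$ and
$\ev(g,w) = g \cdot u(w)$. This is a diffeomorphism onto $L$, since $u|_\gamma$ is
a section of the principal $G$-bundle $L \to \gamma$. So \ref{A3} holds.
\end{proof}

\section{Proof of Theorem \ref{thm: main} - Weights} \label{sec: proof}

Since $n \ge 2$ and $\overline{\F}_2$ is infinite, we can choose non-zero
$c_1, \dots, c_{n-1} \in \overline{\F}_2$ whose sum $\sigma$ is neither $0$ nor
$1$. Put $c_n = T^{s - 1/2} - \sigma$. As $s \ge 1/2$, every $c_k$ has valuation
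$0$, and
\begin{equation} \label{eq: linear}
c_1 + \cdots + c_n = T^{s - 1/2}.
\end{equation}
Therefore
\[ \chi(A) = T^{\omega(A)} \prod_{k=1}^n c_k^{\, a_k(A) + b_k(A)} \]
is a weight. By Proposition \ref{prp: disks},
\begin{align*}
\sum_{\beta \in \cB} \chi(\beta) \, \del\beta
 &= T^s \, (1, 0) + T^{1-s} \sum_{i,j} c_i c_j \, (-1, \, e_i - e_j) \\
 &= \big( T^s - T^{1-s} (c_1 + \cdots + c_n)^2, \ 0 \big) = 0.
\end{align*}
Here the second coordinates cancel in pairs $(i,j)$, $(j,i)$, and the last equality
is \eqref{eq: linear}. So Theorem \ref{thm: bound} applies to $\Ts$, which proves
Theorem \ref{thm: main}. \qed

\begin{proof}[Proof of Corollary \ref{cor: products}]
A holomorphic disk with boundary on $S^1_{\mathrm{eq}} \subset \CP^1$ has Maslov
index twice the number of hemispheres it covers, with multiplicity. The two
hemispheres are regular by Lemma \ref{lem: reg}, and have equal areas and opposite
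boundaries. So the equator satisfies the hypotheses of Theorem \ref{thm: bound},
with $\chi = T^\omega$.

These hypotheses pass to products. Indeed, Maslov indices add, so a Maslov index
$2$ disk is constant in all factors but one, and Assumption \ref{ass: ass} follows.
For the product of the weights, the sum \eqref{eq: cancel} is the direct sum of the
corresponding sums for the factors.
\end{proof}

\begin{rmk}
Equation \eqref{eq: linear} explains the parity condition in \cite{Vi16}. The bulk
classes used there have positive valuation, which corresponds to taking each $c_k$
with constant term $\pm 1$. An odd number of such terms cannot sum to zero.
\end{rmk}

\end{document}
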